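\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\id{\mathrm{id}}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\EE{\mathcal E}
\newcommand\DD{\mathcal D}
\newcommand\CC{\mathcal C}
\newcommand\NN{\mathcal N}
\newcommand\Eid[1]{\mathcal E_{\id}^{#1}}
\newcommand\Did[1]{\mathcal D_{\id}^{#1}}
\newcommand\Wt[1]{\mathsf W^{#1}}
\newcommand\St[1]{\mathsf S^{#1}}
\newcommand\mm{\mathfrak m}
\newcommand\lie{\mathfrak g}
\newcommand\Fl{\mathbf F}
\newcommand\eps{\varepsilon}

\title{Local inverses of shift maps for Lie group actions}
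\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected Lie group $G$ act smoothly on a manifold $M$. The shift map sends $\alpha:M\to G$ to the orbit preserving map $x\mapsto\alpha(x)x$. For a class of flows with linear or reduced Hamiltonian singularities, Maksymenko proved that it is a covering of the identity component of the space of orbit preserving maps. We extend this theorem to every $G$. The normal forms are replaced by a condition on finite jets: the maximal minors of the infinitesimal action have coprime Taylor series or, for a flow, the linear part is non-zero. The dynamical hypotheses are replaced by a necessary and sufficient one. For $G=\RR^n$ and compact $M$ the component then has the homotopy type of a torus. Coprimality is necessary for analytic actions without singular hypersurfaces. Even for flows, it cannot be replaced by the infinitesimal version of the conclusion.
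\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a connected smooth manifold of dimension $m$, which may be non-compact and may have boundary. Let $G$ be a connected Lie group of dimension $n\ge1$ acting smoothly on $M$, and let $\rho(x):\lie\to T_xM$ be the infinitesimal action. A point $x$ is \emph{regular} if $\rho(x)$ is injective, and \emph{singular} otherwise. The singular points form a closed invariant set $\Sigma$.

Denote by $\EE$ the set of smooth maps $M\to M$ which send every orbit into itself and are transversal to the orbit $Gz$ at every $z\in\Sigma$. For a flow, the second condition asks for a local diffeomorphism at the fixed points. Put $\DD=\EE\cap\Diff(M)$. Let $\Eid r$ and $\Did r$ be the path components of the identity in the weak Whitney topology $\Wt r$. The \emph{shift map} is
$$
\varphi:C^\infty(M,G)\to\EE,\qquad \varphi(\alpha)(x)=\alpha(x)x,
$$
and $\alpha$ is called a \emph{shift function} of $\varphi(\alpha)$. Let $\CC$ be the group of null-homotopic smooth maps $M\to G$ under pointwise multiplication, and put
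$$
Sh=\varphi(\CC),\qquad \Lambda=\{\theta\in\CC:\varphi(\theta)=\id\}.
$$

For flows these objects were studied by Maksymenko \cite{M03,Mjets,Mimage,M}. The main theorem of \cite{M}, Theorem~3.5, states that $Sh=\Eid1$ and that $\varphi$ is a homeomorphism or a $\ZZ$-covering onto this space. For compact $M$ it follows that $\Eid1$ and $\Did1$ are contractible or homotopy equivalent to a circle. The theorem has three kinds of hypotheses. Each singularity must be built from a linear or a reduced Hamiltonian normal form. Each regular orbit must satisfy a condition excluding non-trivial recurrence. Finally, the singular points at which no finite loss of derivatives was established must lie in a compact set.

For larger groups the closest results known to us concern special actions or special maps: products of linear flows \cite{Mcons}, equivariant diffeomorphisms for torus actions \cite{HS}, and symplectic automorphisms of linear integrable systems \cite{MZ}.

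Our aim is to prove the theorem for an arbitrary group $G$ and without normal forms (Theorem~\ref{th:main}). We assume only that the $n\times n$ minors of $\rho$ have coprime Taylor series; for flows a non-zero linear part is also allowed. The singularities need be neither isolated nor analytic, and the local inverses of $\varphi$ lose a fixed number of derivatives near each of them. The hypotheses on all regular orbits become one necessary and sufficient condition at a single point. Theorem~\ref{th:sharp} shows how far the hypothesis on singularities is forced.

The main step is an estimate of the jet of $\alpha$ at a point by the jet of $\varphi(\alpha)$ at the same point, uniform as the point approaches $\Sigma$. Its linear version comes from a dimension count. The non-linear version is reduced to the linear one by taking the logarithm of the jet.

\subsection{Structure of the paper}
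Elementary properties of $\varphi$ are collected in \S\ref{s:shift}. In \S\ref{s:main} we state the results and apply them to flows and integrable systems. Actions for which the conclusion fails are discussed in \S\ref{s:examples}. The local analysis occupies \S\S\ref{s:estimate}--\ref{s:simple}, and \S\ref{s:proof} completes the proofs.

\subsection{Preliminaries}
We write $\Wt r$ and $\St r$ for the weak and strong Whitney topologies \cite{H}. Homotopy types refer to $\Wt\infty$. Recall that $C^\infty(M,G)$ and $\Diff(M)$ are topological groups in $\Wt\infty$ and in $\St\infty$, and that $C^\infty(M,G)$ is complete in $\Wt\infty$. A boundary preserving map which is $\St1$-close to $\id$ is a diffeomorphism.

Charts take values in $\RR^m$ or in a half-space. In a chart, $|u|_{k,x}$ is the norm of the $k$-jet of $u$ at $x$, and $\|u\|_{k,V}$ is its supremum over $V$. For elements of $G$ and $G$-valued maps close to the unit $1$, norms are those of their logarithms. We put $R=\RR[[x_1,\dots,x_m]]$ and denote its maximal ideal by $\mm$. The commutative algebra we use is in \cite{Mat}.

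\section{Shift map}\label{s:shift}
If $h=\varphi(\alpha)$ and $g=\alpha(x)$, then
\begin{equation}\label{eq:D}
Dh(x)=Dg(x)\circ\bigl(1+\rho(x)\circ g^{-1}d\alpha(x)\bigr).
\end{equation}
Thus $h$ and $g$ induce the same map between the normal spaces of the orbit. In particular $h\in\EE$, and so $Sh\subset\Eid\infty$. We also have
\begin{equation}\label{eq:comp}
\begin{split}
\varphi(\alpha)\circ\varphi(\beta)&=\varphi\bigl((\alpha\circ\varphi(\beta))\,\beta\bigr),\\
\varphi(\alpha)\circ\varphi(\beta)^{-1}&=\varphi\bigl((\alpha\beta^{-1})\circ\varphi(\beta)^{-1}\bigr),
\end{split}
\end{equation}
the latter wherever $\varphi(\beta)$ is invertible. For a $\lie$-valued function $a$, the flow of the field $\rho a$ is $\varphi(\beta_t)$, where
\begin{equation}\label{eq:flow}
\dot\beta_t=(a\circ\varphi(\beta_t))\,\beta_t,\qquad\beta_0=1.
\end{equation}

Fix $z\in M$ and $k\ge1$. Let $\mathcal B_k$ be the set of $k$-jets at $z$ of those $\beta$ for which $\varphi(\beta)$ is a local diffeomorphism fixing $z$. The product in \eqref{eq:comp} makes $\mathcal B_k$ a second countable Lie group. It acts by left composition on the $k$-jets of diffeomorphisms fixing $z$.

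The next lemma is standard; for flows see \cite[Th.~25]{M03}.

\begin{lemma}\label{lm:path}
{\rm(1)} Let a second countable Lie group act smoothly on a manifold. A continuous path lying in countably many orbits of equal dimension has the form $g_tx$, with $g_t$ continuous and $g_0=1$. If the path is smooth, it is tangent to the orbit of $x$.

{\rm(2)} Let $h_t:V\to M$ be a homotopy of smooth orbit preserving maps with $h_0=\id$. Then on $V\setminus\Sigma$ there is a unique continuous family $\alpha_t$ of smooth shift functions with $\alpha_0=1$. If the homotopy depends continuously on a parameter, so does $\alpha_t(x)$.
\end{lemma}
\begin{proof}
(1) Near a point of the path use a chart $(\zeta,s)\mapsto\exp(\zeta)s$, where $\zeta$ lies in a complement of the isotropy algebra and $s$ in a transversal $S$. Each of the given orbits meets $S$ transversally in complementary dimension, hence in a countable set. So $s$ is locally constant along the path, and both claims follow.

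(2) While $h_t(x)$ stays in one such chart, put
$$\alpha_t(x)=\exp\bigl(\zeta(h_t(x))\bigr)\exp\bigl(-\zeta(h_{t_0}(x))\bigr)\alpha_{t_0}(x).$$
One subdivision of the time interval serves for all nearby points and parameters. Uniqueness holds because regular points have discrete stabilizers.
\end{proof}

\section{Main result}\label{s:main}
In a chart, $\rho$ is an $m\times n$ matrix. Let $I$ be the ideal of smooth functions generated by its $n\times n$ minors $\Delta_J$, and let $\hat I_z\subset R$ be the ideal generated by their Taylor series at $z$. For the flow of a vector field $F$ the minors are the components of $F$.

\begin{definition}
A point $z$ is \emph{primitive} if $\hat I_z$ lies in no proper principal ideal of $R$. A singular point $z$ of a flow is \emph{simple} if, near $z$, the ideal $I$ contains a coordinate of some chart centred at $z$. An action is \emph{admissible} if every point is primitive or simple.
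\end{definition}

Regular points are primitive. An interior zero of $F$ is simple exactly when $DF(z)\ne0$. For $m\ge2$ every zero of finite multiplicity is primitive. So is every zero of $x^2\partial_x+y^2\partial_y+\phi(x,y,w)\partial_w$, for any smooth $\phi$.

\begin{lemma}\label{lm:degree}
A point $z$ is primitive if and only if, for some $e\ge1$,
\begin{equation}\label{eq:degree}
\dim\,(\hat I_z+\mm^{e+1})/\mm^{e+1}\;>\;\dim R/\mm^{e}.
\end{equation}
\end{lemma}
\begin{proof}
If $\hat I_z\subset(f)$ with $f\in\mm$, the space on the left lies in the image of the multiplication $f:R/\mm^e\to R/\mm^{e+1}$. So \eqref{eq:degree} fails.

Conversely, \eqref{eq:degree} is equivalent to $\dim R/(\hat I_z+\mm^{e+1})<\binom{e+m-1}{m-1}$. At a regular point the left side is $0$. At a singular primitive point $\hat I_z$ has height at least $2$, because $R$ is factorial. The left side is then $O(e^{m-2})$ by the Hilbert--Samuel theorem.
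\end{proof}

The \emph{degree} of a simple point is $1$. The degree of any other primitive point is the least $e$ in \eqref{eq:degree}. If $DF(z)$ has rank at least $2$, then \eqref{eq:degree} holds with $e=1$, so only simple points of rank one will need separate treatment. Inequality \eqref{eq:degree} persists at nearby points, and singular points near a simple point are simple. Hence the degree is locally bounded.

Fix any point $x_0\in M$ and consider the following condition.
\begin{enumerate}
\item[(B)] There are a compact set $K\subset G$ and an $\St\infty$-neighbourhood $\NN$ of $\id$ such that every $h\in\NN\cap Sh$ has a shift function $\alpha$ with $\alpha(x_0)\in K$.
\end{enumerate}
It fails, for instance, for an irrational linear flow on a torus \cite[\S5]{M}.

\begin{theorem}\label{th:main}
Let the action of $G$ on $M$ be admissible.

{\rm(1)} We have $Sh=\Eid\infty$, and every $h\in\Eid1$ has a smooth shift function. If the universal cover of $G$ is contractible, for example if $G$ is solvable, then $Sh=\Eid r$ for all $r\ge1$.

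{\rm(2)} The map $\alpha\mapsto(\varphi(\alpha),\alpha(x_0))$ is a topological embedding of $C^\infty(M,G)$ for the topologies $\Wt\infty$. If all degrees are at most $e$, its inverse is continuous from $\St{l+e}$ to $\St l$ for every $l\ge e$, so it is also an embedding for $\St\infty$.

{\rm(3)} If the degrees are bounded, then $\varphi:\CC\to\Eid\infty$ is a covering for the topologies $\St\infty$ if and only if {\rm(B)} holds. In particular {\rm(B)} does not depend on $x_0$.

{\rm(4)} If $M$ is compact, then $\CC/\Lambda\to\Eid\infty$ is a weak homotopy equivalence. It is a homeomorphism when {\rm(B)} holds. When {\rm(B)} fails, $\Eid\infty$ does not have the homotopy type of a CW complex.
\end{theorem}

\begin{theorem}\label{th:B}
An admissible action with bounded degrees satisfies {\rm(B)} in each of the following cases.
\begin{enumerate}
\item[\rm(a)] Some point $x$ has this property: if $g_ix\to x$ and the maps induced by $g_i$ on the normal space of the orbit at $x$ tend to the identity, then $(g_i)$ has a convergent subsequence. This includes all proper actions.
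\item[\rm(b)] All regular orbits have finite holonomy, and one of them is embedded.
\item[\rm(c)] The points with trivial stabilizer do not lie in a compact set.
\end{enumerate}
\end{theorem}

Both theorems are proved in \S\ref{s:proof}.

\subsection{Flows}
Let $\Fl_t$ be the flow of a complete vector field $F$ tangent to $\partial M$, and put $\Gamma^+=\{\alpha:d\alpha(F)>-1\}$. Completeness is no restriction, by \cite[Lm.~7.1]{M}.

\begin{corollary}\label{cor:flows}
Let every zero of $F$ be simple or primitive. Then $\Eid r=Sh$ and $\Did r=\varphi(\Gamma^+)\cap\Diff(M)$ for all $r\ge1$. Suppose also that the degrees are bounded and that one of the following holds:
\begin{enumerate}
\item[\rm(i)] some regular point is neither periodic nor recurrent;
\item[\rm(ii)] the linearized return map of some periodic orbit preserves no inner product;
\item[\rm(iii)] at some zero, $DF$ vanishes or is not similar to a skew-symmetric matrix;
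\item[\rm(iv)] all regular orbits are periodic, with return maps of finite order;
\item[\rm(v)] the non-periodic regular points do not lie in a compact set.
\end{enumerate}
Then $\varphi$ is a homeomorphism or a $\ZZ$-covering onto $\Eid1$ for $\St\infty$. If $M$ is compact, then $\Did1=\varphi(\Gamma^+)$, the inclusion $\Did1\subset\Eid1$ is a homotopy equivalence, and these spaces have the homotopy type of a point or a circle. They are contractible if some regular orbit is non-periodic or $DF$ vanishes at some zero.
\end{corollary}
\begin{proof}
By \eqref{eq:D}, the map $h=\varphi(\alpha)$ takes $F$ to $(1+d\alpha(F))F\circ h$, and is a local diffeomorphism exactly where this factor is non-zero. Along a $\Wt1$-path in $\DD$ starting at $\id$, the factor stays positive. With Theorem~\ref{th:main}(1) this gives $\Did1\subset\varphi(\Gamma^+)$.

Conversely, let $\alpha\in\Gamma^+$ and $0\le s\le1$. On a regular orbit, $\varphi(s\alpha)$ lifts to the increasing map $t\mapsto t+s\alpha(\Fl_tx)$. If $\varphi(\alpha)$ is bijective or $\alpha$ is bounded, these lifts are bijections of $\RR$. Then $\varphi(s\alpha)$ is a path in $\DD$.

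Suppose $DF(z)=0$ at a zero $z$, and let $F_p$ be the first non-zero homogeneous term of $F$ there. The $p$-jet of $\varphi(\alpha)$ at $z$ is $\id+\alpha(z)F_p$. So (B) holds with $x_0=z$, and $\Lambda=0$ by Theorem~\ref{th:main}(2). The rest of (i)--(iii) falls under Theorem~\ref{th:B}(a). Indeed, if arbitrarily large powers of a matrix approach $1$, it preserves an inner product, and the same holds for one-parameter groups. Cases (iv) and (v) fall under (b) and (c).

By Theorem~\ref{th:main}(2), $\Lambda$ embeds in the stabilizer of every regular point. So $\Lambda$ is $0$ or $\ZZ$, and it is $0$ if some regular orbit is non-periodic. Its elements satisfy $d\theta(F)=0$. For compact $M$, the linear homotopy to a continuous projection onto the span $\RR\Lambda$ retracts both $\CC/\Lambda$ and $\Gamma^+/\Lambda$ onto $\RR\Lambda/\Lambda$.
\end{proof}

\begin{remark}
The corollary applies to the whole class $\mathcal F(M)$ of \cite[Def.~3.4]{M}, the normal forms being taken in charts of $M$. At a zero of such a field, up to a positive factor, either one component is a non-zero linear form or two components are coprime binary forms. So the zero is simple or primitive. The conditions on regular orbits imply (i), (ii) or (iv). The compactness hypothesis of \cite[Th.~3.5]{M} confines the non-simple zeros to a compact set, so the degrees are bounded.
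\end{remark}

\subsection{Commuting flows and integrable systems}
The circle is replaced by a torus when there are several commuting fields.

\begin{corollary}\label{cor:Rn}
For an admissible action of $\RR^n$ on a compact manifold, the spaces $\Eid r$, $r\ge1$, coincide and are weakly equivalent to a torus $T^j$, where $j=\operatorname{rank}\Lambda\le n$. They are homotopy equivalent to $T^j$ if and only if {\rm(B)} holds. The action of an integrable Hamiltonian system on a closed manifold with non-degenerate singular points is admissible and satisfies {\rm(B)}.
\end{corollary}
\begin{proof}
Evaluation at a regular point embeds $\Lambda$ in a discrete subgroup of $\RR^n$. So $\Lambda$ is a lattice in its span, and $\CC/\Lambda$ is the product of $T^j$ and a Fr\'echet space. Now apply Theorem~\ref{th:main}.

At a non-degenerate singular point of corank $k$, the quadratic parts of the integrals on a transversal symplectic slice are equivalent over $\mathbb C$ to $u_1v_1,\dots,u_kv_k$. The maximal minors of their Jacobi matrix vanish simultaneously only on $\bigcup_i\{u_i=v_i=0\}$, so they are coprime. A common factor of the $\Delta_J$, restricted to the slice, would have an initial form dividing all of them. Hence the point is primitive. Regular orbits are components of the fibres of a submersion on $M\setminus\Sigma$, so Theorem~\ref{th:B}(b) applies.
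\end{proof}

\subsection{The hypothesis on singular points}
One might hope to assume only the infinitesimal form of the conclusion, namely that every smooth field tangent to the orbits equals $\rho a$ with $a$ smooth. For flows this is the property GSF of \cite{Mimage}. Part (2) below shows that this is not enough.

\begin{theorem}\label{th:sharp}
{\rm(1)} Let $\partial M=\varnothing$, let the action be real analytic, and suppose that $\Sigma$ contains no hypersurface. Then $Sh=\Eid\infty$ if and only if every point is primitive.

{\rm(2)} There is a smooth vector field $F$ on $S^3\times T^2$ with the following properties. Its $2$-jet vanishes nowhere, its regular orbits are periodic with trivial return maps, and every smooth field tangent to its orbits is a smooth multiple of $F$. Nevertheless $Sh\ne\Eid1$, the map $\varphi$ is not open onto $Sh$, and $\Did\infty$ does not have the homotopy type of a CW complex.
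\end{theorem}

Some questions are not settled here. For $n\ge2$ we do not treat singular hypersurfaces or the homotopy type of $\Did\infty$. For general $G$ we do not prove $\Eid1=\Eid\infty$. We also do not extend the statement on $\Eid0$ made in \cite[Th.~3.5]{M} for a smaller class of flows.

\section{Examples where the conclusion fails}\label{s:examples}

\subsection{Proof of Theorem~\ref{th:sharp}(1)}
Sufficiency is Theorem~\ref{th:main}(1). Suppose $z$ is not primitive, and let $\mathcal O$ be the ring of analytic germs at $z$. The minors are not all zero. They have a common prime factor $f\in\mathcal O$, since otherwise the proof of Lemma~\ref{lm:degree}, run in $\mathcal O$, would give \eqref{eq:degree}. The columns of $\rho$ are dependent over the domain $\mathcal O/(f)$. Thus $\rho b=fY$ for analytic germs $b$ and $Y$, with some component $b_i\notin(f)$.

The set $\{f=0\}$ lies in $\Sigma$, so $df$ vanishes on it. Let $u$ be a partial derivative of $f$ of lower order than $f$; then $u\notin(f)$. Put $X=\chi uY$, where $\chi$ is a cut-off function equal to $1$ near $z$. This field vanishes where $f=0$ and equals $\rho(\chi ub/f)$ elsewhere. Its flow therefore lies in $\Eid\infty$.

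Suppose the flow lies in $Sh$. Then its $k$-jets at $z$ lie in the $\mathcal B_k$-orbit of the identity. By Lemma~\ref{lm:path}(1), the $k$-jet of $X$ is that of a field $\rho a$, for every $k$. Krull's intersection theorem gives $uY=\rho a$ with $a\in R^n$. Since $\rho$ is injective over $R$, we get $ub=fa$. Hence $ub_i\in fR\cap\mathcal O=f\mathcal O$, which is impossible because $f$ is prime.\qed

\subsection{Proof of Theorem~\ref{th:sharp}(2)}
In a large coordinate ball of $S^3$ put $\sigma=\exp(-1/y_2^2)$ and
$$
f=x^2+b(y),\qquad b=y_1\bigl((y_1-\sigma)^2+\sigma^2\sin^2(\pi/y_2)\bigr).
$$
The critical zeros of $f$ are the origin and the points $(0,\sigma(1/j),1/j)$, $j\in\ZZ\setminus\{0\}$. The latter are isolated zeros and local minima; list them as $p_1,p_2,\dots$. Extend $f$ to $S^3$ without further critical zeros. Put $Z=f^{-1}(0)\setminus\{p_1,p_2,\dots\}$ and $M=S^3\times T^2$.

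\begin{lemma}\label{lm:divide}
If $u\in C^\infty(M)$ vanishes on $Z\times T^2$ and is divisible by $f$ near each $p_k\times T^2$, then it is divisible by $f$.
\end{lemma}
\begin{proof}
Only the points over the origin need attention. There Malgrange's division theorem \cite{Mal} gives $u=Qf+r_1x+r_0$, with $Q,r_0,r_1$ smooth and $r_0,r_1$ independent of $x$. For $y_1<0$ the polynomial $f$ has two real roots in $x$, so $r_0=r_1=0$. By uniqueness of formal division, $r_0$ and $r_1$ are flat at each $p_k$. Let $d(y)$ be the distance to $\{y_1\le0\}\cup\{p_1,p_2,\dots\}$. Then all derivatives of $r_0,r_1$ are $O(d^N)$ for all $N$. So it suffices to prove $b\ge cd^5$ for small $y$ with $y_1>0$.

We have $d\le y_1$. If $|y_1-\sigma|\ge y_1/2$, then $b\ge y_1^3/4$. Otherwise $\sigma>y_1/2$, and
$$b\ge\tfrac14y_1^3\bigl((y_1-\sigma)^2+\sin^2(\pi/y_2)\bigr).$$
The last bracket is at least $cd^2$, because $\sigma$ is Lipschitz and $|y_2-1/j|\le|\sin(\pi/y_2)|$ for the integer $j$ nearest to $1/y_2$.
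\end{proof}

Choose disjoint balls $B_k$ about $p_k$, with radii tending to $0$, on which $f>0$ off the centre. Take bump functions $\chi_k,\psi_k\ge0$ supported in $B_k$, with $\chi_k=1$ near $p_k$ and $\psi_k=1$ on the support of $\chi_k$. Let $\theta,\omega$ be angular coordinates on $T^2$. Choose integers $q_k>k$ with $\psi_k/q_k\to0$ in $C^\infty$. Then choose $0<c_k\le\exp(-q_k)$ so small that $\eta_k=c_k\chi_k$ and $\eta_k^2\cos q_k\theta$ tend to $0$ in $C^\infty$. Put $\eta=\sum\eta_k$ and
$$
F=(f+\eta)\,\partial_\theta+\sum_k\eta_k^2\cos(q_k\theta)\,\partial_\omega .
$$
Then $\Sigma=Z\times T^2$, and the $2$-jet of $F$ vanishes nowhere. Over $B_k$ the orbits are the closed curves
$$
\omega=\mathrm{const}+\kappa_k\sin(q_k\theta)/q_k,\qquad\kappa_k=\eta_k^2/(f+\eta_k).
$$
The other regular orbits are $\theta$-circles. All return maps are trivial.

\emph{Tangent fields.} Let $X$ be smooth and tangent to the orbits. Then $X=0$ on $\Sigma$ and $X=aF$ off $\Sigma$. Over $B_k$ the component $X^\omega$ vanishes at $2q_k$ equally spaced values of $\theta$. By Rolle's theorem, each of its derivatives is $O(q_k^{-N})$ there, for every $N$. Division by $\cos q_k\theta$ costs one derivative and a power of $q_k$. Hence $a\eta_k^2\to0$ in $C^\infty$, so $a\eta^2$ is smooth and vanishes on $\Sigma$.

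Lemma~\ref{lm:divide}, applied to $a\eta f=\eta X^\theta-a\eta^2$, shows that $a\eta$ is smooth. It vanishes near $(Z\setminus\{0\})\times T^2$, hence on $\Sigma$. Applied to $af=X^\theta-a\eta$, the lemma shows that $a$ is smooth.

\emph{Openness.} Let $h_k$ add $2\pi\psi_k/q_k$ to $\theta$. Then $h_k\to\id$ in $C^\infty$, and $h_k=\varphi(\alpha_k)$ with $\alpha_k=2\pi\psi_k/(q_k(f+\eta))$. Over $p_k$, every shift function of $h_k$ has absolute value at least $2\pi/(q_kc_k)$, which tends to infinity. So $\varphi$ is not open onto $Sh$.

\emph{The image.} For the same reason the composition $h$ of all the $h_k$, which is smooth, is not in $Sh$. The diffeomorphism $\varphi(t\alpha_k)$ changes $\theta$ by $2\pi t\psi_k/q_k$ and changes $\omega$ by
$$\kappa_k\bigl(\sin(q_k\theta+2\pi t)-\sin q_k\theta\bigr)/q_k .$$
Since $\kappa_k\le\eta_k$ and $|d\kappa_k|\le3|d\eta_k|+|df|$, it tends to $\id$ in $C^1$, uniformly in $t\in[0,1]$. Running these isotopies one after another gives a $\Wt1$-path in $\DD$ from $\id$ to $h$.

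\emph{The homotopy type.} Suppose $\Did\infty$ has the homotopy type of a CW complex. Then some neighbourhood of $\id$ is contracted within the group by a homotopy $H_t$. The paths $H_t(h_k)H_t(\id)^{-1}$ join $h_k$ to $\id$ and tend to $\id$ in $C^\infty$, uniformly in $t$. A map on the $k$-th path adds $C^\infty$-small functions $v,w$ to $\theta,\omega$. Over $B_k$ we have
$$w=\kappa_kE,\qquad E=\bigl(\sin q_k(\theta+v)-\sin q_k\theta\bigr)/q_k.$$
At the point $P=(p_k,0,0)$, the value of $v$ passes from $2\pi/q_k$ to $0$. So $E(P)=1/q_k$ at some moment. Then $\kappa_k=w/E$ gives $\partial_x^4\kappa_k(p_k)=O(q_k^5)$. But on the $x$-line through $p_k$ we have $\kappa_k=c_k^2/(x^2+c_k)$ near $p_k$. Hence this derivative equals $24/c_k\ge24\exp(q_k)$, a contradiction.\qed

\section{Local inverses at primitive points}\label{s:estimate}
In this section $z$ satisfies \eqref{eq:degree}. Choose $N=\dim R/\mm^e+1$ functions $f_1,\dots,f_N\in I$ with linearly independent $e$-jets at $z$. Let $V$ be a compact convex neighbourhood of $z$ in a chart, so small that these jets stay independent on $V$. All points of $V$ are then primitive. The constants below do not depend on the point $x\in V$.

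\begin{lemma}\label{lm:linear}
For every $l\ge0$ there is $C$ such that $|a|_{l,x}\le C|\rho a|_{l+e,x}$ for all $x\in V$ and all $\lie$-valued germs $a$ at $x$.
\end{lemma}
\begin{proof}
By the choice of $N$, for each $x$ there is a unit vector $(c_i)$ such that $f=\sum c_if_i$ has zero $(e-1)$-jet at $x$. Denote homogeneous Taylor terms at $x$ by subscripts in brackets. The $e$-jets of the $f_i$ are uniformly independent, so the norm of $f_{[e]}$ is bounded below.

By Cramer's rule, $fa=P\rho a$ for a matrix $P$ whose derivatives are bounded independently of $x$. Moreover,
$$
f_{[e]}a_{[j]}=(fa)_{[e+j]}-\sum_{i<j}f_{[e+j-i]}a_{[i]}.
$$
For polynomials of bounded degree, compactness shows that the norm of a product is at least a constant times the product of the norms. Induction on $j\le l$ completes the proof.
\end{proof}

\begin{lemma}\label{lm:thin}
Let $W\subset V$ be convex and open in $M$. Then $W\setminus\Sigma$ is dense and connected. A smooth function on $W\setminus\Sigma$, each of whose derivatives is bounded, extends smoothly to $W$.
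\end{lemma}
\begin{proof}
At each point some minor is not flat. So $\Sigma\cap W$ is covered by countably many hypersurfaces: $\partial M$ and the regular parts of the zero sets of the derivatives of the minors. Suppose $\Sigma$ has positive measure in one of them, say $S$. At a density point all the restrictions $\Delta_J|_S$ are flat. The equation of $S$ then divides the Taylor series of all minors, contrary to primitivity. Thus $\Sigma\cap W$ has zero $(m-1)$-dimensional measure.

Consequently, for a regular point $x$ the segment $[x,y]$ misses $\Sigma$ for almost all $y$. Any two regular points $x,x'$ are therefore joined in $W\setminus\Sigma$ by a broken line of length at most $2|x-x'|$. So the derivatives of the given function are Lipschitz and extend continuously. The fundamental theorem of calculus passes by continuity from segments missing $\Sigma$ to all segments. Hence the extension is smooth.
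\end{proof}

The next lemma uses the classical logarithm of the jet of a diffeomorphism.

\begin{lemma}\label{lm:log}
Let $x\in V$ be a regular interior point, $\beta$ a germ at $x$ with $\beta(x)=1$, and $h=\varphi(\beta)$. Put $\eps=|h-\id|_{l+e,x}$. Then $|\beta|_{l,x}\le C\eps$ in each of two cases:
\begin{enumerate}
\item[\rm(a)] $\eps$ is less than a constant depending on $l$; here $C=C(l)$;
\item[\rm(b)] $Dh(x)=1$ and $\eps\le A$; here $C=C(l,A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=l+e$. Composition with $h$ is an automorphism $h^*$ of the algebra of $k$-jets of functions at $x$. It is close to $1$ in case (a) and unipotent in case (b). In both cases
$$
\xi=\log h^*=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,(h^*-1)^j
$$
is a derivation, given by the $k$-jet of a vector field vanishing at $x$, and its norm is at most $C\eps$.

Near $x$ the orbits form a foliation. Since $\beta(x)=1$, the germ $h$ preserves its local first integrals. They are annihilated by $h^*-1$, hence by $\xi$. So $\xi$ is the $k$-jet of a field tangent to the foliation, that is, of some $\rho a$ with $a(x)=0$. By Lemma~\ref{lm:linear}, $|a|_{l,x}\le C\eps$.

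Solve \eqref{eq:flow} for this $a$. Then $\beta_t(x)=1$, and $\varphi(\beta_1)$ has the same $k$-jet as $h$. The map $(y,g)\mapsto(y,gy)$ is an embedding near $(x,1)$, so $\beta_1$ and $\beta$ have the same $k$-jet. Finally, \eqref{eq:flow} induces an ordinary differential equation on $l$-jets at $x$. Its coefficients depend smoothly on the $l$-jet of $a$ and on $x\in V$, singular points included. For $a=0$ the solution is trivial. Hence $|\beta_1|_{l,x}\le C|a|_{l,x}$ while the latter norm is bounded.
\end{proof}

\begin{proposition}\label{pr:pointwise}
There is $\delta>0$ with the following property. Let $\alpha$ be a germ at $x\in V$ and $h=\varphi(\alpha)$, with $|\alpha(x)|<\delta$ and $|h-\id|_{2e,x}<\delta$. Then for $l\ge e$ and $A>0$,
\begin{equation}\label{eq:pointwise}
|\alpha|_{l,x}\le C(l,A)\,|h-\id|_{l+e,x}\qquad\text{whenever }\ |h-\id|_{l+e,x}<A.
\end{equation}
\end{proposition}
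\begin{proof}
By density we may assume that $x$ is a regular interior point. Put $\tau=|\alpha(x)|$, $\eps=|h-\id|_{2e,x}$ and $b=\log\alpha$. The shift of the germ $\alpha(x)^{-1}\alpha$ has $2e$-jet within $C(\tau+\eps)$ of the identity. For small $\delta$, Lemma~\ref{lm:log}(a) therefore gives
$$|b|_{e,x}\le C(\tau+\eps).$$
The difference between $h(y)-y$ and $\rho(y)b(y)$ is a smooth function of $(y,b(y))$ vanishing to second order at $b=0$. So Lemma~\ref{lm:linear} with $l=0$ yields
$$\tau\le C|\rho b|_{e,x}\le C\eps+C(\tau+\eps)^2 .$$
For small $\delta$ this forces $\tau\le C\eps$, which proves the case $l=e$.

For general $l$, let $b_1$ be the Taylor polynomial of $b$ at $x$ of degree one. Its coefficients are $O(\eps)$. The germ $\beta=\exp(-b_1)\alpha$ has trivial $1$-jet, and $|\varphi(\beta)-\id|_{l+e,x}\le C(l,A)|h-\id|_{l+e,x}$. Now apply Lemma~\ref{lm:log}(b) to $\beta$.
\end{proof}

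\begin{corollary}\label{cor:gap}
There is $\eps_0>0$ with the following property. Let $W\subset V$ be convex and open in $M$, and let $h$ be smooth on $W$ with $\|h-\id\|_{2e,W}<\eps_0$. Let $\alpha$ be a smooth shift function of $h$ on $W\setminus\Sigma$ with $|\alpha|<\delta$ at one point. Then $\alpha$ extends smoothly to $W$ and satisfies \eqref{eq:pointwise} on $W$.
\end{corollary}
\begin{proof}
For small $\eps_0$, \eqref{eq:pointwise} shows that $|\alpha(x)|<\delta$ implies $|\alpha(x)|\le\delta/2$. Since $W\setminus\Sigma$ is connected, this bound holds on all of it. By \eqref{eq:pointwise} the derivatives of $\alpha$ are bounded near each point of $W$, and Lemma~\ref{lm:thin} applies.
\end{proof}

\section{Homotopies at primitive points}\label{s:homotopy}
Corollary~\ref{cor:gap} needs control of $2e$ derivatives, whereas a path in $\Wt1$ controls only one. We close this gap by finding a formal shift function. For certain flows a formal statement of this kind was proved in \cite{Mjets}.

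\begin{proposition}\label{pr:C1}
Let $z$ be a singular primitive point. Let $h_t$, $t\ge0$, be a $C^1$-continuous path of smooth orbit preserving maps of a neighbourhood $U$ of $z$ into $M$, with $h_0=\id$. Then for every sufficiently small $t$, the shift function $\alpha_t$ of Lemma~\ref{lm:path} extends smoothly to a neighbourhood of $z$.
\end{proposition}
\begin{proof}
By \eqref{eq:comp} we may compose $h_t$ on the left with $\varphi(\gamma_t)$, for any continuous path of smooth maps $\gamma_t$ with $\gamma_0=1$. By Lemma~\ref{lm:path}(1) we may thus assume $h_t(z)=z$. Shrink $U$ and the time interval so that the $h_t$ are embeddings whose images contain the closure of a fixed small coordinate ball $W$ about $z=0$. It suffices to treat the endpoint of such an interval, which we call $t=1$.

\emph{Step 1: reduction to $Dh_t(z)=1$.} Give $[0,1]$ the second countable topology induced by the map
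$$t\mapsto(h_t,\alpha_t)\in C^\infty(U,M)\times C^0(U\setminus\Sigma,G),$$
with weak topologies on the right. Let $s$ be close to $t$ in this topology. Then $h_s\circ h_t^{-1}$ and its shift function $(\alpha_s\alpha_t^{-1})\circ h_t^{-1}$ satisfy Corollary~\ref{cor:gap} on $W$. Hence $Dh_s(z)$ and $Dh_t(z)$ lie in the same $\mathcal B_1$-orbit.

It follows that the matrices $Dh_t(z)$ lie in countably many $\mathcal B_1$-orbits. These are cosets in $GL(T_zM)$, so they have equal dimension. The path $Dh_t(z)$ is continuous in the usual topology. By Lemma~\ref{lm:path}(1) it is cancelled by a continuous path in $\mathcal B_1$. We realize this path by maps $\gamma_t(y)=g_t\exp(L_ty)$ with $L_t$ linear, and compose.

\emph{Step 2: reduction to flat $h_1-\id$.} Let $\Pi$ be the exterior product of the columns of $\rho$, and let $\Pi_p$ be its first non-zero homogeneous term at $0$. Choose an interior point $w$ of the chart's space or half-space with $\Pi_p(w)\ne0$. The $n$-vector $s^{-p}\Pi(sx)$ is smooth and non-zero for $x$ near $w$ and small $s\ge0$. For $s>0$ it defines the pull-back of the orbit foliation by $x\mapsto sx$. By continuity it is integrable for $s=0$ too. The Frobenius theorem gives foliation charts centred at $w$, of fixed size and smooth in $s\ge0$. Let $\Phi(s,x)\in\RR^{m-n}$ be their transversal coordinate.

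By Step 1, $h_t(sx)/s\to x$ as $s\to0$, uniformly in $t$ and in $x$ near $w$. So for small $s$ the path $t\mapsto h_t(sx)/s$ stays in the chart, and therefore in one plaque. Thus
\begin{equation}\label{eq:plaque}
\Phi\bigl(s,h_1(sx)/s\bigr)=\Phi(s,x)
\end{equation}
for $x$ in a fixed open ball about $w$. For each such $x$, the same identity holds for any given iterate of $h_1$ once $s$ is small.

The Taylor series of $h_1$ is $\exp\xi$ for a formal vector field $\xi$ of order at least $2$. Each Taylor coefficient in $s$ of
$$\Phi\bigl(s,\exp(\tau\xi)(sx)/s\bigr)-\Phi(s,x)$$
is a polynomial in $\tau$. It vanishes at all positive integers by \eqref{eq:plaque}, hence identically. Differentiating at $\tau=0$ gives $D_x\Phi(s,x)\,\xi(sx)=0$ as a series in $s$. Therefore $\xi\wedge\Pi=0$ as a formal series.

So $\xi=\rho a$, where $a$ has entries in the fraction field of $R$. By Cramer's rule, their reduced denominators divide every $\Delta_J$. Primitivity gives $a\in R^n$; this is a case of the de Rham--Saito lemma \cite{S}. By Borel's lemma we may take $a$ to be a smooth function. The flow $X_t$ of $\rho a$ consists of shifts tangent to the identity at $z$. After replacing $h_t$ by $X_{-t}\circ h_t$, we still have $Dh_t(z)=1$, and $h_1-\id$ is flat at $z$.

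\emph{Step 3: extension.} As before, the path $t\mapsto h_t(sw)/s$ lies in one plaque. Its ends are now $O(s^N)$ apart for every $N$. So $t\mapsto h_t(sw)$ is homotopic within its orbit, with fixed ends, to a path of length $O(s^N)$. Along the latter path $|\rho\zeta|\ge cs^p|\zeta|$ for $\zeta\in\lie$. Since $G$ covers the orbit, lifting gives $|\alpha_1(sw)|=O(s^{N-p})$.

On a small ball about $z$ we have $\|h_1-\id\|_{2e}<\eps_0$, and this ball contains points $sw$ with $|\alpha_1(sw)|<\delta$. Corollary~\ref{cor:gap} completes the proof.
\end{proof}

\section{Simple points}\label{s:simple}
Let $z$ be a simple zero of $F$ at which $DF(z)$ has rank one. Write $x=(u,y)$, where $u$ is the coordinate lying in $I$. Thus $u=\lambda(F)$ for a smooth $1$-form $\lambda$. Let $V$ be a small closed coordinate box about $z$. Then $|u|\le C|F|$ on $V$, so $\Sigma\cap V\subset\{u=0\}$. For $h$ near the identity and small $t$ put
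$$
Q_h(x,t)=t+\lambda_x\bigl(D\Fl_t(x)^{-1}\partial_uh(x)-\partial_u\bigr).
$$
By \eqref{eq:D}, a shift function $\alpha$ of $h$ satisfies, wherever it is small, the equation of Briot--Bouquet type
\begin{equation}\label{eq:BB}
\partial_u(u\alpha)=Q_h(x,\alpha).
\end{equation}
We have $Q_\id(x,0)=0$. Since $F(z)=0$, we also have $\partial_tQ_\id(z,0)=1-\partial_u(\lambda(F))(z)=0$. Hence for small $V$ and $\delta$ there is $\eps_0$ such that $\|h-\id\|_{1,V}<\eps_0$ implies
$$
|\partial_tQ_h|\le\tfrac14,\qquad|Q_h|\le\tfrac\delta2\qquad\text{on }V\times[-\delta,\delta].
$$
Then the operator
$$
T\alpha(u,y)=\int_0^1Q_h\bigl(su,y,\alpha(su,y)\bigr)\,ds
$$
is a contraction of the space of continuous functions $V\to[-\delta,\delta]$. Let $\alpha_h$ be its fixed point.

\begin{lemma}\label{lm:fixed}
The function $\alpha_h$ is smooth. It tends to $0$ in $C^l$ when $h\to\id$ in $C^{l+1}$.
\end{lemma}
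\begin{proof}
We have $\|\alpha_h\|_0\le\frac43\|Q_h(\cdot,0)\|_0$. For a derivative $\partial$ of order $l\ge1$, the chain rule gives $\|\partial T\alpha\|_0\le\frac14\|\partial\alpha\|_0+P$. Here $P$ is bounded in terms of $\|h-\id\|_{l+1}+\|\alpha\|_{l-1}$ and tends to $0$ with this sum. By induction on $l$, the iterates $T^j0$ are bounded in every $C^l$, so their limit is smooth. The same inequality for $\alpha=\alpha_h$ proves the second claim by induction.
\end{proof}

\begin{proposition}\label{pr:simple}
For sufficiently small $\eps_0$ the following hold.

{\rm(1)} If $\alpha\in C^\infty(V)$ and $h=\varphi(\alpha)$ satisfies $\|h-\id\|_{1,V}<\eps_0$, then $\alpha=\alpha_h$.

{\rm(2)} If $h_t$ is a homotopy as in Lemma~\ref{lm:path}(2) with $\|h_t-\id\|_{1,V}<\eps_0$, then $\alpha_t=\alpha_{h_t}$ on $V\setminus\Sigma$. In particular $\alpha_t$ extends smoothly to $V$.
\end{proposition}
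\begin{proof}
Consider a segment $\{(su,y):0<s\le1\}$ with $u\ne0$. If a shift function satisfies $|\alpha|\le\delta$ on it, then integration of \eqref{eq:BB} gives $\alpha=T\alpha$ there. Hence $\alpha=\alpha_h$ and $|\alpha|\le\delta/2$ on the segment. If $\alpha$ is smooth near $(0,y)$ and $|\alpha(0,y)|\le\delta$, then \eqref{eq:BB} gives $|\alpha(0,y)|\le\delta/2$. By continuity, in this case $\alpha=\alpha_h$ on the whole $u$-line through $(0,y)$ in $V$.

(1) Put $A=DF(z)$. By \eqref{eq:D}, $Dh(z)=\exp(\alpha(z)A)$. Since $A$ has rank one, $\exp(tA)=1+c(t)A$ with $c$ strictly increasing. So $|\alpha(z)|\le\delta$ if $\eps_0$ is small. By connectedness, $|\alpha|\le\delta/2$ on $V\cap\{u=0\}$. Hence $\alpha=\alpha_h$.

(2) If $(0,y)$ is regular, continuity in $t$ gives $|\alpha_t(0,y)|\le\delta/2$, which settles the line through this point. If $(0,y)$ is singular, it is fixed by $h_t$. On the line through it we then have
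$$|h_t(x)-x|\le C\eps_0|u|\le C'\eps_0|F(x)|.$$
On the other hand $|\Fl_{\pm\delta}(x)-x|\ge\delta|F(x)|/2$, as $\delta$ is small. So for small $\eps_0$ and $u\ne0$, the value $\alpha_t(x)$ never reaches $\pm\delta$. Again $\alpha_t=\alpha_{h_t}$.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:B}}\label{s:proof}
By Corollary~\ref{cor:gap}, Lemma~\ref{lm:fixed} and Proposition~\ref{pr:simple}(1), every point of degree $e$ has arbitrarily small compact connected neighbourhoods $V$, each with a number $\delta>0$, such that the following holds.
\begin{enumerate}
\item[$(*)$] For all $l\ge e$ and $\eta>0$ there is $\eps>0$ such that, if $\|\varphi(\alpha)-\id\|_{l+e,V}<\eps$ and $|\alpha|<\delta$ somewhere on $V$, then $\|\alpha\|_{l,V}<\eta$.
\end{enumerate}
Fix a locally finite family $(V_j,\delta_j)$ of this kind whose interiors cover $M$, with $x_0\in\operatorname{Int}V_0$. The use of such a cover, and the reduction to the identity, follow \cite[\S\S4,\,8]{M}.

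\subsection{Statement (2)}\label{ss:embedding}
Let $\eta_j>0$ be smaller than $\delta_i/2$ for every $V_i$ meeting $V_j$, and choose $\eps_j$ by $(*)$. If the degrees are at most $e$, the inequalities $\|h-\id\|_{l+e,V_j}<\eps_j$ define an $\St{l+e}$-neighbourhood $\NN_1$ of $\id$. Suppose that $\varphi(\alpha)\in\NN_1$ and that $|\alpha|<\delta_j$ at one point of one $V_j$. Applying $(*)$ along chains of intersecting sets, we get $\|\alpha\|_{l,V_i}<\eta_i$ for all $i$.

Each $V_i$ is reached by a finite chain. So, without any bound on the degrees, the same argument proves the following for nets in $\Wt\infty$:
\begin{equation}\label{eq:net}
\varphi(\alpha_\nu)\to\id,\quad x_\nu\to x_0,\quad\alpha_\nu(x_\nu)\to1\qquad\Longrightarrow\qquad\alpha_\nu\to1 .
\end{equation}
The map $\alpha\mapsto(\varphi(\alpha),\alpha(x_0))$ is continuous. It is equivariant for pointwise left multiplication by any $\beta\in C^\infty(M,G)$, which is a homeomorphism in all the topologies considered. Thus injectivity and continuity of the inverse follow from what we proved at $\alpha=1$.

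\subsection{Statement (1)}\label{ss:image}
Let $h_t$ be a $\Wt1$-path in $\EE$ with $h_0=\id$, and let $\alpha_t$ be its shift functions on $M\setminus\Sigma$. Fix $z\in\Sigma$ and $t_0$.

Multiplying $h_{t_0}$ by a germ $\beta$ at $z$, we can move $h_{t_0}(z)$ back to $z$ and add to the differential any linear map into $T_z(Gz)$. By transversality we can thus make $k=\beta h_{t_0}$ a local diffeomorphism fixing $z$. The path $(\beta h_t)\circ k^{-1}$ equals $\id$ at $t_0$, and its shift functions are $(\beta\alpha_t\alpha_{t_0}^{-1}\beta^{-1})\circ k^{-1}$. By Proposition~\ref{pr:C1} or~\ref{pr:simple}(2), $\alpha_t\alpha_{t_0}^{-1}$ extends smoothly near $z$ for all $t$ close to $t_0$.

So the set of $t$ for which $\alpha_t$ extends near $z$ is open and closed, and it contains $0$. Since $\Sigma$ is nowhere dense, every $\alpha_t$ extends to a smooth shift function on $M$.

If the path is $\Wt\infty$-continuous, then so is $\alpha_t$, by statement (2) with a regular base point. Hence $\alpha_1\in\CC$, and $Sh=\Eid\infty$. If the universal cover of $G$ is contractible, apply the argument to its action. This gives null-homotopic shift functions for all of $\Eid1$.

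\subsection{Statement (3)}
By (2) the subgroup $\Lambda$ is discrete, and the fibres of $\varphi|_{\CC}$ are its cosets. So $\varphi:\CC\to Sh$ is a covering exactly when it is open at $1$. Openness clearly implies (B).

Assume (B), and let $h_\nu\to\id$ be an $\St\infty$-convergent net in $Sh$. After passing to a subnet, the $h_\nu$ are diffeomorphisms with shift functions $\alpha_\nu$ such that $\alpha_\nu(x_0)$ converges. The maps $h_\nu\circ h_\mu^{-1}$ tend to $\id$. Their shift functions $(\alpha_\nu\alpha_\mu^{-1})\circ h_\mu^{-1}$ tend to $1$ at the points $h_\mu(x_0)$. By \eqref{eq:net}, $\alpha_\nu\alpha_\mu^{-1}\to1$ in $\Wt\infty$.

By completeness, $\alpha_\nu$ converges in $\Wt\infty$ to some $\theta$, and $\varphi(\theta)=\id$. The maps $\alpha_\nu\theta^{-1}$ are shift functions of $h_\nu$ and tend to $1$ at $x_0$. By (2) they tend to $1$ in $\St\infty$, so they eventually lie in $\CC$. Hence $\varphi$ is open at $1$.

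\subsection{Statement (4)}
Every null-homotopic map from a topological space into $\Eid\infty$ lifts continuously to $\CC$. Indeed, take a homotopy from the constant map $\id$ and lift each of its paths by \S\ref{ss:image}. The values of the lifts at a regular point are continuous by Lemma~\ref{lm:path}(2), so the lift is continuous by (2).

Applied to cubes, this shows that the continuous bijection $\CC/\Lambda\to\Eid\infty$ is a weak homotopy equivalence. Under (B) it is a homeomorphism by (3). If $\Eid\infty$ has the homotopy type of a CW complex, then the inclusion of some neighbourhood of $\id$ is null-homotopic. So $\varphi$ has a continuous section there, and (B) holds. This proves Theorem~\ref{th:main}.\qed

\subsection{Proof of Theorem~\ref{th:B}}
(a) Take $x_0=x$. If (B) fails, there are $\alpha_i$ such that the $1$-jet of $\varphi(\alpha_i)$ at $x$ tends to that of $\id$, while $g_i=\alpha_i(x)$ leaves every compact set. By \eqref{eq:D} this contradicts the hypothesis.

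(b) A simple point of rank one satisfies (a), since $\exp(tA)=1+c(t)A$ with $c$ strictly increasing. So we may assume that all the $V_j$ are as in \S\ref{s:estimate}. Then $M\setminus\Sigma$ is connected by Lemma~\ref{lm:thin}.

Let $h\in Sh$ be $\St\infty$-close to $\id$. Call a germ $\beta$ of a shift function of $h$ at $x\in V_j$ \emph{small} if $|\beta(x)|<\delta_j$. By Proposition~\ref{pr:pointwise} we may arrange that this implies $|\beta(x)|\le\eta_j$, with $\eta_j$ as small as we wish. Two small germs $\beta,\beta'$ at one point then coincide, by the same proposition applied to $\beta^{-1}\beta'$. Let $\Omega$ be the open set of regular points carrying a small germ. These germs define a shift function $\beta$ on $\Omega$.

Suppose $x$ is regular and $h(x)=gx$. Then $g^{-1}h$ is a shift fixing $x$, so it induces on a transversal an element $H$ of the holonomy group. If $H$ is trivial, then $g^{-1}h$ preserves the plaques near $x$, and $h$ has a local shift function with value $g$ at $x$. By Bochner's theorem, a finite group of germs is linear in suitable coordinates.

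If $x$ is a fixed chosen point of the embedded orbit, we can take $g$ close to $1$. Then the linear part of $H$ is close to $1$, so $H$ is trivial and $x\in\Omega$. Next let $x_i\in\Omega$ converge to a regular point $x$, with $\beta(x_i)\to g$. Near $x_i$ the map $g^{-1}h$ has a shift function close to $1$. So $H$ is the identity on open sets accumulating at $x$. Being linear, it is trivial, and $x\in\Omega$. Hence $\Omega=M\setminus\Sigma$. By Corollary~\ref{cor:gap}, $\beta$ extends smoothly to $M$, which gives (B).

(c) Take $\NN_1$ from \S\ref{ss:embedding}. Now call $\alpha\in\varphi^{-1}(\NN_1)$ \emph{small} if $|\alpha|<\delta_j$ at some point of some $V_j$; then $|\alpha|<\eta_i$ on every $V_i$. Choose a neighbourhood $\NN_2\subset\Diff(M)$ of $\id$ with $\NN_2\NN_2^{-1}\subset\NN_1$, whose elements send $x_0$ into $V_0$.

Divide the non-small elements of $\varphi^{-1}(\NN_2)$ into countably many classes $A_k$, so that $|\alpha(x_0)\alpha'(x_0)^{-1}|<\delta_0$ within each class. Fix $\alpha_k\in A_k$, and choose points $x_k$ with trivial stabilizers leaving every compact set. For $\alpha\in A_k$ the function $(\alpha\alpha_k^{-1})\circ\varphi(\alpha_k)^{-1}$ is small. So the values $\alpha(x_k)$, $\alpha\in A_k$, have compact closure $K_k$. Since these $\alpha$ are not small, $1\notin K_k$, and hence $x_k\notin K_kx_k$.

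The conditions $h\in\NN_2$ and $h(x_k)\notin K_kx_k$ for all $k$ therefore define an $\St\infty$-neighbourhood of $\id$. Every shift function of a map in this neighbourhood is small, so (B) holds.\qed

\end{document}
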